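# A short proof of Fluch's classification in Bredon dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluch proved that a countable torsion-free soluble group has Bredon cohomological dimension one for the family of virtually cyclic subgroups if and only if it has geometric dimension one. We prove this in about a page, directly from the definitions. One further elementary lemma gives Degrijse's extension to all countable groups. We also give direct proofs of Fluch's theorems on soluble Baumslag–Solitar groups and on infinite cyclic extensions.

## 1. Introduction

Throughout, VC means virtually cyclic. We write $\operatorname{hd}$, $\operatorname{cd}$ and $\operatorname{gd}$ for the Bredon homological, cohomological and geometric dimensions **for the family of VC subgroups**.

Fluch's thesis culminates in the following classification [F1, Theorem 6.6 and its proof], stated there for countable groups.

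**Theorem A.** *For a torsion-free soluble group $G$, the following are equivalent:*

1. $\operatorname{cd}G=1$;
2. $\operatorname{gd}G=1$;
3. *$G$ is isomorphic to a non-cyclic subgroup of $\mathbb Q$.*

The strongest known result in this direction is due to Degrijse [D].

**Theorem B.** *Every group $G$ with $\operatorname{cd}G\le1$ is locally VC. For countable $G$, we have $\operatorname{cd}G=1$ if and only if $\operatorname{gd}G=1$.*

The other two principal results of the thesis are [F1, Theorem 5.20 and Proposition 5.16]; see also [F2].

**Theorem C.** *Let $G=BS(1,m)=\mathbb Z[1/m]\rtimes\mathbb Z$. Then $\operatorname{hd}G=\operatorname{cd}G=\operatorname{gd}G$. The common value is $2$ if $|m|\ge2$, and $3$ if $|m|=1$.*

**Theorem D.** *Let $G=B\rtimes\mathbb Z$, where $\mathbb Z$ acts freely on the set of non-trivial conjugacy classes of $B$. Then $\operatorname{gd}B\le\operatorname{gd}G\le\operatorname{gd}B+1$.*

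### Previous proofs

I know of two proofs of Theorem A.

* Fluch uses a change-of-family theorem to bound the ordinary cohomological dimension by two. He then applies the Stallings–Swan theorem, Gildenhuys' classification of soluble groups of cohomological dimension two [G], and Theorem C.
* Degrijse's proof of Theorem B uses the Lück–Weiermann long exact sequence [LW], the dimensions of $F_2$ and $BS(1,m)$, and the theorems of Stallings and Dunwoody. It also uses relative ends and duality groups to prove a rational version of a splitting theorem of Kropholler.

Degrijse and Petrosyan [DP] extended the computation of $\operatorname{cd}$ in Theorem C to generalized Baumslag–Solitar groups.

### What is new

The main contribution is the proof of Theorem A in Section 2, which uses none of these results. We split one surjection of Bredon modules and discard the terms with infinite stabiliser. A one-line calculation then shows that an element of infinite order which commensurates an infinite cyclic subgroup has a non-trivial power in it. Theorem A follows at once.

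The later sections are not needed for Theorem A. Section 3 deduces Theorem B from the same splitting, again without any of the results above. Section 4 proves Theorem C using two explicit simplicial complexes, with one explicit cycle for each lower bound. Section 5 proves Theorem D. The construction there is Fluch's, and only its verification is shortened.

Obtaining a cocycle from a splitting is a classical idea in the theory of dimension one; see [DD]. Sorting infinite VC subgroups by commensurability is the idea behind [LW].

### Conventions

See [L] for the basic definitions. A *model* for $G$ is a $G$-CW-complex with VC stabilisers in which every VC subgroup has contractible fixed set. The least dimension of a model is $\operatorname{gd}G$.

A *Bredon module* is a contravariant functor from the category of $G$-sets $G/H$, with $H$ a VC subgroup, to abelian groups. A $G$-set $X$ gives a Bredon module
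$$\underline{\mathbb Z}[X]\colon G/H\mapsto\mathbb Z[X^H],$$
which is free if the stabilisers of $X$ are VC. The numbers $\operatorname{cd}G$ and $\operatorname{hd}G$ are the projective and flat dimensions of the constant module $\underline{\mathbb Z}$. The cellular chains of a model form a free resolution of $\underline{\mathbb Z}$, so $\operatorname{hd}\le\operatorname{cd}\le\operatorname{gd}$.

We use the following textbook facts.

* Two infinite subgroups of a VC group have infinite intersection, since both have finite index.
* A finitely generated soluble torsion group is finite.
* A torsion-free VC group is cyclic, and a torsion-free locally cyclic group embeds in $\mathbb Q$.

For elements $a,b$ of infinite order, write $a\sim b$ if $\langle a\rangle\cap\langle b\rangle\ne1$. This is an equivalence relation.

## 2. Proof of Theorem A

### 2.1. The splitting

Let $G$ be any group. Let $X$ be the disjoint union of the sets $G/H$ over all VC subgroups $H$. Call the elements of $E=X\times X$ *edges*, and put $\partial(x,y)=y-x$. Then
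$$\underline{\mathbb Z}[E]\xrightarrow{\ \partial\ }\underline{\mathbb Z}[X]\xrightarrow{\ \varepsilon\ }\underline{\mathbb Z}\longrightarrow0$$
is exact, where $\varepsilon$ is the sum of coefficients. The first two modules are free.

Suppose that $\operatorname{cd}G\le1$. Then $\ker\varepsilon$ is projective, so $\partial\colon\underline{\mathbb Z}[E]\to\ker\varepsilon$ has a section. Write $s(x,y)\in\mathbb Z[E]$ for its value on $y-x$ at the object $G/1$. Thus $\partial s(x,y)=y-x$, and
$$s(x,y)+s(y,z)=s(x,z),\qquad s(gx,gy)=g\,s(x,y).\tag{1}$$
Naturality with respect to the projection $G/1\to G/(G_x\cap G_y)$ says that
$$\text{every edge occurring in }s(x,y)\text{ is fixed by }G_x\cap G_y.\tag{2}$$

Let $F\subseteq E$ be the set of edges with finite stabiliser. Define $c(x,y)\in\mathbb Z[F]$ by deleting all other edges from $s(x,y)$. Then $c$ also satisfies (1). An element of infinite order has only infinite orbits in $F$, so
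$$\text{an element of infinite order fixes no non-zero element of }\mathbb Z[F].\tag{3}$$

**Lemma 1.** *Suppose that $G_x$ is infinite. Then $c(x,y)=0$ if and only if $G_x\cap G_y$ is infinite.*

*Proof.* The "if" direction is (2). Conversely, let
$$C=\{z\in X: G_x\cap G_z\text{ is infinite}\}.$$
If an edge with infinite stabiliser has one end $z$ in $C$, then its other end is in $C$, because two infinite subgroups of $G_z$ have infinite intersection. If $c(x,y)=0$, all edges of $s(x,y)$ have infinite stabiliser. The coefficients of $\partial s(x,y)=y-x$ therefore sum to zero over $C$. Since $x\in C$, also $y\in C$. ∎

**Lemma 2.** *Let $\operatorname{cd}G\le1$, and let $a,g\in G$ have infinite order. If $gag^{-1}\sim a$, then $g\sim a$.*

*Proof.* Choose $x,y\in X$ with stabilisers $\langle a\rangle$ and $\langle g\rangle$. Lemma 1 gives $c(gx,x)=0$. Hence
$$g\,c(x,y)=c(gx,y)=c(gx,x)+c(x,y)=c(x,y).$$
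So $c(x,y)=0$ by (3), and $g\sim a$ by Lemma 1. ∎

### 2.2. Soluble groups

Let $G\ne1$ be torsion-free and soluble, with $\operatorname{cd}G\le1$. Choose $a\ne1$ in an abelian normal subgroup. Given $g\ne1$, the element $b=gag^{-1}$ commutes with $a$. Lemma 2 applied to $b$ gives $b\sim a$. Lemma 2 applied to $g$ then gives $g\sim a$.

Consequently, any non-trivial elements $g_1,\dots,g_r$ have a common power $z\ne1$. This element is central in $H=\langle g_1,\dots,g_r\rangle$. The quotient $H/\langle z\rangle$ is a finitely generated soluble torsion group, so it is finite. Hence $H$ is cyclic, and $G$ embeds in $\mathbb Q$.

### 2.3. The converse, and dimension zero

These steps are standard; compare [LW]. Let $G$ be countable and locally VC, for example a subgroup of $\mathbb Q$. Write $G$ as the union of VC subgroups $H_0\le H_1\le\cdots$. Form a graph on $\bigsqcup_nG/H_n$ by joining $gH_n$ upwards to $gH_{n+1}$.

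Each vertex has exactly one upward edge, and any two upward rays merge, so this graph is a tree. A VC subgroup lies in some $H_n$. Its fixed set is therefore non-empty and closed under moving upwards, so it is a subtree. Thus $\operatorname{gd}G\le1$.

For torsion-free soluble $G$ we have now proved
$$\operatorname{cd}G\le1\ \Longrightarrow\ G\text{ embeds in }\mathbb Q\ \Longrightarrow\ \operatorname{gd}G\le1\ \Longrightarrow\ \operatorname{cd}G\le1.$$

Finally, let $G$ be any group. If $\operatorname{cd}G=0$, then $\varepsilon$ splits, so $G$ fixes a non-zero element of $\mathbb Z[X]$. Then $X$ has a finite orbit, and $G$ is VC. Conversely, if $G$ is VC, a point is a model. So $\operatorname{cd}$ and $\operatorname{gd}$ each vanish exactly for VC groups. Theorem A follows. ∎

## 3. Proof of Theorem B

We need one more lemma. Its proof is the classical nesting argument from the theory of ends, which goes back to Hopf [H] and Freudenthal.

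**Lemma 3.** *Let an infinite finitely generated group $\Gamma$ act on a set $\Omega$ with finite stabilisers. Let $d\colon\Gamma\to\mathbb Z[\Omega]$ satisfy $d(gh)=d(g)+g\,d(h)$. Suppose that for each $g$ of infinite order there is $w\in\mathbb Z[\Omega]$ with $d(g)=w-gw$. Then there is a single $v\in\mathbb Z[\Omega]$ with $d(g)=v-gv$ for all $g\in\Gamma$.*

*Proof.* Fix a finite generating set $S$, and consider the Cayley graph with edges $\{g,gt\}$ for $t\in S$. For $e\in\Omega$, let $f_e(g)$ be the coefficient of $e$ in $d(g)$.

The difference $f_e(gt)-f_e(g)$ is the coefficient of $g^{-1}e$ in $d(t)$. Hence $f_e$ changes along only finitely many edges, and takes only finitely many values. Choose a value $v(e)$ whose preimage $U$ is infinite. Denoting complements in $\Gamma$ by primes, we claim that $U'$ is finite.

Suppose not. Choose a finite connected set $K$ of vertices that contains $1$ and both ends of every edge between $U$ and $U'$. All but finitely many $g$ satisfy $gK\cap K=\varnothing$. For such $g$, connectedness gives $P,Q\in\{U,U'\}$ with
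$$g\in gK\subseteq P,\qquad g^{-1}K\subseteq Q.$$
The set $gQ'\cap P'$ misses $K\cup gK$, whereas any edge leaving this set would have both ends in $K\cup gK$. As the Cayley graph is connected, the set is empty. Moreover, $P$ contains $gK$, which meets $gQ$. Hence
$$gQ'\subsetneq P.$$

Apply this to some $g\in U$ and some $h\in U'$. Then $gU\subsetneq U$, or $hU'\subsetneq U'$, or both $gU'\subsetneq U$ and $hU\subsetneq U'$. Taking $\gamma=g$, $h^{-1}$ or $gh$ respectively gives $\gamma U\subsetneq U$. In particular $\gamma$ has infinite order, so $d(\gamma)=w-\gamma w$ for some $w$.

Pick $u\in U\setminus\gamma U$. For all $n\ge1$ we have $\gamma^nu\in U$ and $\gamma^{-n}u\notin U$. On the other hand,
$$d(\gamma^nu)=w+\gamma^n\bigl(d(u)-w\bigr)\qquad(n\in\mathbb Z),$$
so $f_e(\gamma^nu)=w(e)$ whenever $|n|$ is large. This contradiction proves the claim.

Thus, for each $e$, we have $f_e(h)=v(e)$ for all but finitely many $h$. Taking $h$ outside a suitable finite set in the identity $f_e(gh)=f_e(g)+f_{g^{-1}e}(h)$ gives
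$$f_e(g)=v(e)-v(g^{-1}e).$$
That is, $d(g)=v-gv$ as functions on $\Omega$.

The same equation shows that $v(g^{-1}e)=0$ for all but finitely many $g$. So $v$ has finite support on each orbit. Only finitely many orbits meet the supports of the $d(t)$ with $t\in S$. For $e$ in any other orbit we have $f_e=0$, and so $v(e)=0$. Hence $v\in\mathbb Z[\Omega]$. ∎

*Proof of Theorem B.* Let $\operatorname{cd}G\le1$, and let $\Gamma\le G$ be an infinite subgroup with finite generating set $S$. We show that $\Gamma$ is VC, using the notation of §2.1.

*Step 1: all elements of infinite order in $\Gamma$ are equivalent.* Fix $o\in X$ and put $d(g)=c(o,go)$. By (1), we have $d(gh)=d(g)+g\,d(h)$. For $g$ of infinite order, choose $y_g\in X$ with stabiliser $\langle g\rangle$. Then
$$d(g)=c(o,y_g)-g\,c(o,y_g).$$
Lemma 3 gives $v\in\mathbb Z[F]$ with $d(g)=v-gv$ on $\Gamma$. By (3), $c(o,y_g)=v$ for every $g\in\Gamma$ of infinite order. For two such elements $a,b$ we obtain $c(y_a,y_b)=0$, so $a\sim b$ by Lemma 1.

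*Step 2: $\Gamma$ has a cyclic normal subgroup $N$ with $\Gamma/N$ torsion.* If $\Gamma$ is torsion, take $N=1$. Otherwise let $a\in\Gamma$ have infinite order. By Step 1, every element of $\Gamma$ has a positive power in $\langle a\rangle$.

For $t\in S$, the subgroup $\langle a\rangle$ therefore has only finitely many conjugates under $\langle t\rangle$. Their intersection $N_t$ is infinite cyclic, again by Step 1. The element $t$ normalises $N_t$, and hence every subgroup of $N_t$. So $N=\bigcap_{t\in S}N_t$ is normal in $\Gamma$ and has finite index in $\langle a\rangle$, as required.

*Step 3: $\Gamma/N$ is finite.* This group acts on $X^N$ and $E^N$. The stabilisers are VC torsion groups, so they are finite. Fix $x\in X^N$. By (1) and (2), the map $gN\mapsto s(x,gx)$ is a cocycle with values in $\mathbb Z[E^N]$.

Suppose that $\Gamma/N$ is infinite. It has no elements of infinite order, so Lemma 3 gives $v\in\mathbb Z[E^N]$ with $s(x,gx)=v-gv$ for all $g\in\Gamma$. Applying $\partial$ shows that $x+\partial v$ is $\Gamma$-invariant. Its coefficients sum to $1$, so its support is a non-empty finite invariant subset of $X^N$. This is impossible for an infinite group acting with finite stabilisers.

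Thus $G$ is locally VC. The assertion about countable groups follows from §2.3. ∎

## 4. Proof of Theorem C

The groups $BS(1,m)$ are torsion-free, so their VC subgroups are cyclic. It therefore suffices to check fixed sets of single elements. The two models below follow known patterns: coning off lines as in [JL] and [F1], and Farrell's use of joins of lines, described in [JL]. See also [JT] for the Klein bottle group.

For the lower bounds, let $M$ be the covariant Bredon module with $M(G/1)=\mathbb F_2$ and $M(G/H)=0$ for $H\ne1$. The tensor product over the orbit category satisfies $\underline{\mathbb Z}[G/H]\otimes M=M(G/H)$. Hence $\operatorname{Tor}_*(\underline{\mathbb Z},M)$ is computed from the mod 2 chains of a model by identifying cells in the same orbit and setting cells with non-trivial stabiliser to zero. If an $n$-dimensional model carries a non-zero $n$-cycle in this complex, then
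$$n\le\operatorname{hd}G\le\operatorname{cd}G\le\operatorname{gd}G\le n.$$

### The case $|m|\ge2$

View $G$ as the group of maps $q\mapsto m^kq+b$ of $\mathbb Q$, with $k\in\mathbb Z$ and $b\in\mathbb Z[1/m]$. Let $R$ be the ring of rationals with denominator prime to $m$. Then
$$mR\subsetneq R,\qquad \bigcup_{j\in\mathbb Z}m^jR=\mathbb Q,\qquad R\cap\mathbb Z[1/m]=\mathbb Z.$$

Call the cosets $q+m^jR$ *balls*, and join $q+m^jR$ upwards to $q+m^{j-1}R$. As in §2.3, this gives a tree. For each $q\in\mathbb Q$, the balls containing $q$ form a line. Attach a cone on this line with apex $q$. The result is a contractible simplicial $2$-complex $Y$ on which $G$ acts. An element preserving a simplex fixes its vertices, since it preserves inclusion of balls.

A non-trivial translation $q\mapsto q+b$ fixes no apex. It fixes the ball $q+m^jR$ exactly when $b\in m^jR$, and these balls span a non-empty subtree. Any other non-trivial element fixes no ball and exactly one apex. The stabiliser of $q+m^jR$ is $m^j\mathbb Z$, and the stabiliser of an apex embeds in $\mathbb Z$ via $k$. Hence $Y$ is a model.

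The triangle with vertices $0$, $R$, $mR$ has trivial stabiliser. Its two sides at $0$ are in the same orbit, via $q\mapsto mq$. Its third side has stabiliser $m\mathbb Z$. This triangle is the required $2$-cycle.

### The case $|m|=1$

The group $G$ acts freely on the plane by
$$(x,y)\mapsto(m^kx+b,\ y+k),\qquad b,k\in\mathbb Z,$$
with the unit square as fundamental domain.

The affine lines in any one rational direction form a copy of $\mathbb R$. Triangulate it by taking as vertices the lines that meet $\frac12\mathbb Z^2$. Let $V$ be the copy for the vertical direction, and let $W$ be the disjoint union of all the others. The group acts on both. The join $Y=V*W$ is $3$-dimensional, and it is contractible because $V$ is.

A non-trivial translation preserves exactly the lines in its own direction. Every other non-trivial element is a glide reflection and preserves only its axis $x=b/2$, which is a vertex. In particular, no edge is inverted. For $g\ne1$, the fixed set $Y^g=V^g*W^g$ is thus a copy of $\mathbb R$ or a point. The stabiliser of an affine line acts on that line freely, isometrically and with discrete orbits, so it is cyclic. Hence $Y$ is a model.

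Let $\alpha\subset V$ and $\beta\subset W$ be the intervals of vertical and of horizontal lines meeting the unit square. The four tetrahedra of $\alpha*\beta$ correspond to the four quarters of the square, so they lie in distinct free orbits. Their sum has mod 2 boundary
$$(\partial\alpha)*\beta+\alpha*(\partial\beta).$$
The two halves of the first term are identified by $(x,y)\mapsto(x+1,y)$. Those of the second are identified by $(x,y)\mapsto(x,y+1)$ if $m=1$, and by $(x,y)\mapsto(1-x,y+1)$ if $m=-1$. So $\alpha*\beta$ is the required $3$-cycle. ∎

## 5. Proof of Theorem D

A model for $G$ restricts to a model for $B$, which gives the first inequality. For the second, assume that $n=\operatorname{gd}B$ is finite, and let $t$ generate $\mathbb Z$. The hypothesis says that no element outside $B$ commutes with a non-trivial element of $B$.

If $n=0$, then $B$ is VC. A non-trivial VC group is finite or has a characteristic infinite cyclic subgroup. In either case a positive power of $t$ would centralise a non-trivial element of $B$. So $B=1$ and $\operatorname{gd}G=0$. Assume from now on that $n\ge1$.

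**Centralisers.** For $g\notin B$, the centraliser $C(g)$ embeds in $G/B$, so it is infinite cyclic. It follows that $C(h)=C(g)$ whenever $1\ne h\in C(g)$. An element normalising $C(g)$ centralises it, since conjugation is trivial on $G/B$. So $C(g)$ is its own normaliser.

Let $G$ act by conjugation on the set $\mathcal P$ of these centralisers. We have shown that the stabilisers are cyclic, that a non-trivial element of $B$ fixes no point, and that an element outside $B$ fixes exactly one point.

If a VC subgroup $H$ contains some $g\notin B$, then $H\cap B$ is finite, since it meets $\langle g\rangle$ trivially. A positive power of $g$ centralises it, so $H\cap B=1$ and $H$ is cyclic.

**The model.** Let $Z$ be an $n$-dimensional model for $B$. Twisting the action by an automorphism gives another model. By the universal property of models and equivariant cellular approximation [L], there is a cellular map $f\colon Z\to Z$ with $f(bz)=(t^{-1}bt)f(z)$ for $b\in B$. Form the two-sided mapping telescope
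$$T=\bigl((G\times_BZ)\times[0,1]\bigr)\Big/\bigl(([g,z],1)\sim([gt,f(z)],0)\bigr).$$
It has dimension $n+1$, and its stabilisers are VC subgroups of $B$. For each VC subgroup $H\le B$, the set $T^H$ is a telescope of contractible complexes, so it is contractible.

Choose one subgroup $C=\langle g\rangle$ from each orbit in $\mathcal P$. The translates of an edge path from a vertex $p$ to $gp$ define a cellular $C$-map $\mathbb R\to T$, where $g$ acts on $\mathbb R$ by a non-trivial translation. Attach $G\times_C\operatorname{Cone}(\mathbb R)$ along the induced map $G\times_C\mathbb R\to T$.

The resulting complex $Y$ has dimension $n+1$, because $n+1\ge2$. It is contractible, since each cone deformation retracts onto its base. The apexes form the $G$-set $\mathcal P$, and all other new points have trivial stabiliser. For a non-trivial VC subgroup $H$, the fixed set $Y^H$ is therefore $T^H$ if $H\le B$, and a single apex otherwise. So $Y$ is a model for $G$. ∎
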